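\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\title{Universal Polish modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frisch and Shinko asked whether the Polish modules over a Polish ring have a maximum under continuous linear injection. We show that for valued division rings and for Noetherian adic rings, this happens exactly when the ring is locally compact, and we also settle the question for $C^*$-algebras. For modules with an action of a Polish group, we characterize local compactness and local Roelcke precompactness by the existence of universal modules.
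\end{abstract}

\maketitle

\section{Introduction}
Many classes of separable objects have a member containing all the others. The classical example is the Banach space $C[0,1]$. Kalton \cite{Kal77} found such a member among the real Polish vector spaces, where local convexity is not available, and Shkarin \cite{Shk99} found one among the abelian Polish groups (see also \cite{Nie13}). These are theorems about modules over $\R$ and over $\Z$, and one would like to know which property of the scalars is responsible for them.

Frisch and Shinko \cite{FS20} began a general study of \textbf{Polish modules}, that is, topological left modules with a Polish topology over a unital Polish ring. Write $M \sqsubseteq N$ if there is a continuous linear injection from $M$ to $N$. Their dichotomies describe the bottom of this preorder, above the countably generated modules, for division rings and discrete Noetherian rings. The rings are assumed to be \textbf{proper normed}, meaning that the topology comes from a submultiplicative norm with compact closed balls. They posed two problems. One concerns the interval below $\R$, and was solved by Hu and Solecki \cite{HS22}. The other concerns the top of the preorder \cite[Problem 4.1]{FS20}: given a Polish ring, does it have a maximum Polish module?

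In this paper, we answer this question for several classes of rings, and for group actions. A Polish module $M$ is a \textbf{maximum} if $X \sqsubseteq M$ for every Polish module $X$, and it is \textbf{universal} if every Polish module is isomorphic to a closed submodule of $M$. We begin with a positive answer, which can be deduced from Shkarin's theorem by coinduction.

\begin{thm}\label{lc}
Every locally compact Polish ring has a universal Polish module.
\end{thm}

For division rings and Noetherian rings with their usual topologies, there is a converse.

\begin{thm}\label{rings}
Let $R$ be a Polish ring. Suppose that $R$ is a division ring topologized by an absolute value, or a commutative Noetherian ring with the $I$-adic topology for some ideal $I$. Then exactly one of the following holds:
\begin{enumerate}
\item $R$ is locally compact, and it has a universal Polish module.
\item There is no maximum Polish $R$-module.
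\end{enumerate}
\end{thm}

Thus Kalton's theorem holds over $\Q_p$, but fails over $\C_p$ and $\Q((t))$, even if we ask only for continuous injections. Likewise, $\Z_p[[t]]$ has a universal Polish module, while $\Z[[t]]$ has no maximum. For rings with many idempotents, the dividing line is different.

\begin{thm}\label{cstar}
A separable unital $C^*$-algebra has a maximum Polish module iff its irreducible representations are finite-dimensional and fall into countably many equivalence classes.
\end{thm}

Now let $G$ be a Polish group. A \textbf{Polish $R[G]$-module} is a Polish $R$-module with a jointly continuous $R$-linear action of $G$, and maps between such modules are required to be equivariant. For $R = \R$, these are the continuous representations of $G$ on separable F-spaces. The module is \textbf{locally equicontinuous} if some neighborhood of $1 \in G$ acts equicontinuously on it. This is automatic if $G$ is locally compact, or if the module is a Banach space.

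A set $A \subseteq G$ is \textbf{Roelcke precompact} if for every neighborhood $V$ of $1$, there is a finite $F \subseteq G$ with $A \subseteq VFV$. The group $G$ is \textbf{locally Roelcke precompact} if some neighborhood of $1$ is such a set. This class contains the locally compact groups, and also $S_\infty$, $U(\ell^2)$ and the isometry group of the Urysohn space (see \cite{Zie18}). It turns out to be the exact range of validity of the equivariant form of the theorems of Kalton and Shkarin.

\begin{thm}\label{roelcke}
Let $R$ be a nonzero proper normed ring and let $G$ be a Polish group. Then exactly one of the following holds:
\begin{enumerate}
\item $G$ is locally Roelcke precompact, and some locally equicontinuous Polish $R[G]$-module contains all the others as closed submodules.
\item For every Polish $R[G]$-module $M$, there is a locally equicontinuous Polish $R[G]$-module $X$ with $X \not\sqsubseteq M$.
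\end{enumerate}
\end{thm}

If we drop equicontinuity, or impose local convexity, then we obtain characterizations of local compactness. Recall that $G$ is \textbf{non-archimedean} if its open subgroups form a basis at $1$, and \textbf{CLI} if it has a compatible complete left-invariant metric.

\begin{thm}\label{groups}
Let $R$ be a nonzero proper normed ring, and let $G$ be a Polish group which is non-archimedean or CLI. Then exactly one of the following holds:
\begin{enumerate}
\item $G$ is locally compact, and there is a universal Polish $R[G]$-module.
\item There is no maximum Polish $R[G]$-module.
\end{enumerate}
\end{thm}

\begin{thm}\label{frechet}
A Polish group is locally compact iff it has a continuous representation on a separable real Fr\'echet space which contains every other one as a closed subrepresentation.
\end{thm}

We do not have a criterion covering all Polish rings, and we do not know whether the hypothesis on $G$ in Theorem~\ref{groups} can be removed (see Problems~\ref{probRing} and~\ref{probGroup}).

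Universal isometric actions of countable locally finite groups were studied by Doucha \cite{Dou16}. Our positive construction glues approximate copies of a module to one another, as in his work, and arranges them along a tree, an idea going back to Pe\l czy\'nski \cite{Pel69} and Kalton \cite{Kal77}. Roelcke precompactness enters as a compactness property of spaces of types, a point of view due to Ben Yaacov and Tsankov \cite{BT16}. For most of the negative results, we construct a module with a nonzero vector that is killed by every continuous linear map into the proposed maximum.

\section{Polish modules}
Throughout, $R$ is a Polish ring and $G$ is a Polish group, and ``module'' means $R[G]$-module. Statements about rings are the case where $G$ is trivial. We fix a compatible left-invariant metric $d$ on $G$, and write $B(\ve)$ for the open $\ve$-ball around $1$. A \textbf{seminorm} on an abelian group is a nonnegative symmetric subadditive function vanishing at $0$. Every abelian Polish group has a compatible norm bounded by $1$.

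We will construct Polish modules by completion. Let $X$ be a module with a separable pseudometrizable group topology such that
\begin{enumerate}[label=(\roman*)]
\item each $r \in R$ and each $g \in G$ acts continuously;
\item for every neighborhood $O$ of $0 \in X$, there are neighborhoods $U$ of $0 \in R$, $V$ of $1 \in G$ and $W$ of $0 \in X$ with $UW \cup VW \subseteq O$;
\item the maps $r \mapsto rx$ and $g \mapsto gx$ are continuous for each $x \in X$.
\end{enumerate}
Then the Hausdorff completion of $X$ is a Polish module. Indeed, (i) and (ii) clearly pass to the completion. So does (iii), by the identity $gx - x = g(x - x') + (gx' - x') + (x' - x)$ and its analogue for $R$. Together, these conditions give joint continuity.

\begin{prop}\label{coinduce}
Suppose that $R$ is locally compact, and let $N$ be a Polish $\Z[G]$-module. There is a Polish $R[G]$-module $\Hom(R, N)$ containing, as a closed submodule, every Polish $R[G]$-module which is isomorphic over $\Z[G]$ to a closed submodule of $N$. If $N$ is locally equicontinuous, then so is $\Hom(R,N)$.
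\end{prop}
\begin{proof}
Take the continuous additive maps $R \to N$ with the compact-open topology, and let $(r\phi)(s) = \phi(sr)$ and $(g\phi)(s) = g\phi(s)$. Since $R$ is locally compact, this is a Polish module, and it inherits local equicontinuity from $N$. Given a $\Z[G]$-linear topological embedding $\iota \colon M \to N$, send $m$ to the map $s \mapsto \iota(sm)$. This is continuous and $R[G]$-linear. It is a topological embedding, since evaluation at $1$ recovers $\iota$. Its image is a Polish subgroup, and is therefore closed.
\end{proof}

\begin{prop}\label{open}
Let $H \le G$ be an open subgroup. Then every maximum Polish $R[G]$-module is a maximum Polish $R[H]$-module.
\end{prop}
\begin{proof}
Let $X$ be a Polish $R[H]$-module. Let $\tilde X$ be the set of $\phi \colon G \to X$ with $\phi(hs) = h\phi(s)$ for all $h \in H$ and $s \in G$, with the topology of pointwise convergence. This is a countable power of $X$, and $(g\phi)(s) = \phi(sg)$ makes it a Polish $R[G]$-module. The functions supported on $H$ form an $R[H]$-submodule isomorphic to $X$.
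\end{proof}

For the rest of this section, fix a continuous submultiplicative seminorm $|\cdot|$ on $R$. A \textbf{seminormed module} is a module with a separable seminorm such that $\|rx\| \le |r|\|x\|$ and $\|gx\| = \|x\|$, and such that every map $g \mapsto gx$ is continuous. An example is the group ring $R[G]$ with the Arens--Eells seminorm, where $\|y\|$ is the infimum of
\[
 \sum_i |r_i| + \sum_j |r'_j|\, d(h_j, h'_j)
 \quad\text{over all expressions}\quad
 y = \sum_i r_i g_i + \sum_j r'_j (h_j - h'_j).
\]
For $A \subseteq G$, let $y(A)$ be the sum of the coefficients of $y$ on $A$.

\begin{lem}\label{cluster}
Let $y \in R[G]$, let $A \subseteq G$ be finite, and let $0 < \delta \le 1$. If every point in the support of $y$ is either in $A$ or at distance at least $\delta$ from $A$, then $|y(A)| \le \|y\|/\delta$.
\end{lem}
\begin{proof}
For $0 < s < \delta$, let $A_s$ be the open $s$-neighborhood of $A$, so that $y(A_s) = y(A)$. Given an expression for $y$ as above, $|y(A)|$ is at most $\sum_i |r_i|$ plus the sum of those $|r'_j|$ for which $A_s$ contains exactly one of $h_j$ and $h'_j$. For each $j$, this happens for a set of $s$ of measure at most $d(h_j, h'_j)$. Now average over $s$.
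\end{proof}

The following criterion is our main source of negative answers.

\begin{prop}\label{twist}
Let $E$ be a seminormed module, and let $e \in E$ with $\|e\| > 0$. Suppose that for every $k \ge 1$, there is an $n$ with the following property. For all neighborhoods $U$ of $0 \in R$ and $V$ of $1 \in G$, there are a seminormed module $Y$, vectors $x_1, \dots, x_n \in Y$, a constant $C>0$, and vectors
\[
 y_j = \sum_{i \le n} a_{j,i} x_i \qquad (j \in \N,\ a_{j,i} \in U \cup V)
\]
such that
\begin{equation}\label{indep}
 \Big\| \sum_{t \le k} \alpha(j_t)\, b_t e \Big\| \le C \Big\| \sum_{t \le k} b_t y_{j_t} \Big\|
\end{equation}
whenever $\alpha \in \{0,1\}^\N$, $j_t \in \N$, and $b_t = r_t g_t$ with $r_t \in R$ and $g_t \in G$.

Then for every Polish module $M$, there is a Polish module $X$ with a compatible $G$-invariant norm such that $X \not\sqsubseteq M$.
\end{prop}
\begin{proof}
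Fix a compatible norm on $M$. For each $k$, let $n_k$ be given by the hypothesis. Choose $U_k$, $V_k$ and a symmetric neighborhood $W_k$ of $0 \in M$ such that $\|aw\| < 1/(kn_k)$ for all $a \in U_k \cup V_k$ and $w \in W_k$. Let $Y_k$, $x_{k,i}$, $a_{k,j,i}$ and $y_{k,j}$ be the corresponding data. By rescaling the seminorm of $Y_k$, we can assume that $C = 1$. Give $X_0 = E \oplus \bigoplus_k Y_k$ the sum seminorm.

For $\alpha \in \{0,1\}^\N$, let $z^\alpha_{k,j} = y_{k,j} + \alpha(j) e$. Let $p_\alpha(z)$ be the infimum of $\|y\| + \sum_k N_k/k$ over all finite expressions
\[
 z = y + \sum_k \sum_{t \le N_k} b_{k,t}\, z^\alpha_{k, j_{k,t}},
\]
where $y \in X_0$ and each $b_{k,t}$ has the form $rg$. Then $p_\alpha$ is a $G$-invariant seminorm with $p_\alpha \le \|\cdot\|$ and $p_\alpha(rz) \le \max(1, |r|)\, p_\alpha(z)$. Thus the completion $X_\alpha$ of $(X_0, p_\alpha)$ is a Polish module. Note that $p_\alpha(z^\alpha_{k,j}) \le 1/k$.

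We claim that $e \neq 0$ in $X_\alpha$. Consider an expression for $e$ of cost less than $1$, so that $N_k < k$ for every $k$. The $Y_k$-component of $y$ is $-\sum_t b_{k,t} y_{k,j_{k,t}}$, and its $E$-component is $e - \sum_k \sum_t \alpha(j_{k,t}) b_{k,t} e$. By \eqref{indep}, we get $\|y\| \ge \|e\|$. Thus $p_\alpha(e) \ge \min(1, \|e\|)$.

Suppose that for every $\alpha$, there is a continuous linear injection $f_\alpha \colon X_\alpha \to M$. For each $\alpha$, there are integers $k \ge l$ such that $\|f_\alpha(e)\| > 3/l$, and such that $p_\alpha(z) \le 1/k$ implies $\|f_\alpha(z)\| \le 1/l$. Uncountably many $\alpha$ share the same $k$ and $l$. Since $M^{n_k}$ is separable, two of them, $\alpha \neq \beta$, satisfy $f_\alpha(x_{k,i}) - f_\beta(x_{k,i}) \in W_k$ for every $i$. By symmetry, we can assume that $\alpha(j) = 1$ and $\beta(j) = 0$ for some $j$. But then
\[
 f_\alpha(e) = f_\alpha(z^\alpha_{k,j}) - f_\beta(z^\beta_{k,j}) - \sum_{i \le n_k} a_{k,j,i} \big( f_\alpha(x_{k,i}) - f_\beta(x_{k,i}) \big)
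\]
has norm at most $3/l$, which is a contradiction.
\end{proof}

\section{Covering properties}
If $G$ is locally Roelcke precompact, then its Roelcke precompact subsets are closed under finite unions, inverses and products (see \cite[Section 5]{Zie18}). We will need two consequences of this.

\begin{lem}\label{weight}
Let $G$ be locally Roelcke precompact.
\begin{enumerate}
\item Let $A \subseteq G$ be Roelcke precompact, let $V$ be a neighborhood of $1$, and let $n \ge 1$. Then $A^n = A \times \dots \times A$ can be partitioned into finitely many cells such that whenever $(g_t)_t$ and $(h_t)_t$ are in the same cell, there are $v, v_1, \dots, v_n \in V$ with $g_t = v h_t v_t$ for every $t$.
\item There is a continuous $w \colon G \to [1, \infty)$ with $w(1) = 1$ and $w(gh) \le w(g)w(h)$, such that every set $\{w \le L\}$ is Roelcke precompact.
\end{enumerate}
\end{lem}
\begin{proof}
(1) It suffices to show that for every $V$, there is a finite set $F$ of $n$-tuples such that every element of $A^n$ has the form $(v f_t v_t)_t$ with $f \in F$ and $v, v_t \in V$. For $n = 1$, this is the definition. For the inductive step, let $W$ be a symmetric Roelcke precompact neighborhood with $W^2 \subseteq V$, and let $F$ work for $n$ and $W$. Choose a symmetric neighborhood $W' \subseteq W$ with $f_t^{-1} W' f_t \subseteq W$ for all $f \in F$ and $t \le n$, and a finite $F'$ with $WA \subseteq W'F'W'$. Given $g_1, \dots, g_{n+1} \in A$, write $g_t = v f_t v_t$ for $t \le n$, and write $v^{-1} g_{n+1} = u f' u'$ with $u, u' \in W'$ and $f' \in F'$. Then
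\[
 g_t = (vu)\, f_t\, (f_t^{-1} u^{-1} f_t v_t) \quad (t \le n), \qquad g_{n+1} = (vu)\, f' u',
\]
so $F \times F'$ works for $n+1$ and $V$.

(2) By scaling $d$, we can assume that $B(1)$ is Roelcke precompact. Let $(\gamma_j)_{j \ge 1}$ be dense in $G$. Consider words whose letters are either some $g \in B(1)$, with cost $d(g,1)$, or some $\gamma_j$, with cost $j$. Let $\ell(g)$ be the infimum of the costs of words with product $g$. Then $\ell$ is finite and subadditive, and $\ell(g) \le d(g,1)$ on $B(1)$, so $\ell$ is continuous. By merging adjacent letters of total cost less than $1$, we see that if $\ell(g) < n$, then $g$ is a product of at most $2n$ elements of $B(1) \cup \{\gamma_1, \dots, \gamma_n\}$. So we can take $w = 2^\ell$.
\end{proof}

In the opposite case, there are many tuples which look different from each other.

\begin{lem}\label{tuples}
Suppose that $G$ is not locally Roelcke precompact. Let $V$ be a neighborhood of $1$ and let $n \ge 1$. Then there are $0 < \delta \le 1$ and $g_{j,i} \in V$, for $j \in \N$ and $1 \le i \le n$, such that for all $j \neq j'$ and $g \in G$, there is at most one $i$ with $d(g g_{j',i}, g_{j,i}) < \delta$.
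\end{lem}
\begin{proof}
Choose $\ve_1 \le 1$ with $B(2\ve_1) \subseteq V$. Given $\ve_i$, the ball $B(\ve_i)$ is not Roelcke precompact. So there are $\ve_{i+1} \le \ve_i/2$ and $h_{j,i} \in B(\ve_i)$ such that
\[
 h_{j',i} \notin B(5\ve_{i+1})\, h_{j,i}\, B(5\ve_{i+1}) \qquad (j \neq j').
\]
Let $g_{j,i} = h_{j,1} \cdots h_{j,i-1}$ and $\delta = \ve_n$. For $i < i'$, we have $g_{j,i}^{-1} g_{j,i'} \in h_{j,i} B(2\ve_{i+1})$. If the inequality in the statement held for both $i$ and $i'$, then we would have $g_{j',i}^{-1} g_{j',i'} \in B(\delta)\, g_{j,i}^{-1} g_{j,i'}\, B(\delta)$, contradicting the choice of the $h_{j,i}$.
\end{proof}

Following Malicki \cite{Mal08}, we say that $G$ is \textbf{strongly non-locally compact} if for every neighborhood $U$ of $1$, there is a neighborhood $V$ of $1$ such that $U \not\subseteq FVF$ for every finite $F \subseteq G$. This condition was first considered by Solecki \cite{Sol06}, and Rosendal \cite{Ros13} showed that it can fail for a group which is not locally compact. The argument for non-archimedean groups below is of the kind used in \cite{Mal08, Ros13} for oligomorphic groups.

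\begin{lem}\label{both}
Let $G$ be non-archimedean or CLI. If $G$ is locally Roelcke precompact, and no open subgroup of $G$ is strongly non-locally compact, then $G$ is locally compact.
\end{lem}
\begin{proof}
A CLI group is complete in the Roelcke uniformity \cite[Theorem 11.4]{RD81}, so its Roelcke precompact sets have compact closure.

If $G$ is non-archimedean, let $H$ be an open subgroup which is Roelcke precompact. Fix an open subgroup $U \le H$ witnessing that $H$ is not strongly non-locally compact. We show that every open subgroup $L \le H$ has finite index, so that $H$ is compact.

By Roelcke precompactness, $U$ has finitely many orbits on $H/L$, so the union $A$ of its finite orbits is finite. If $H/L$ is infinite, choose a finite $A' \subseteq H/L$ with $|A'| > |A|$, and let $V \le H$ be its pointwise stabilizer. Then $U \subseteq FVF$ for some finite $F \subseteq H$, so $U$ is covered by finitely many cosets of the groups $U \cap f^{-1}Vf$ with $f \in F$. By Neumann's lemma \cite{Neu54}, one of these groups has finite index in $U$. It fixes $f^{-1}A'$ pointwise, so $f^{-1}A' \subseteq A$, which is a contradiction.
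\end{proof}

\section{Special cases}
In this section, we prove Theorems~\ref{rings}, \ref{cstar} and~\ref{frechet}. We use Theorem~\ref{lc}, which is proved in Section~\ref{proofs}.

\subsection{Division rings}
An \textbf{absolute value} on a division ring is a norm with $|ab| = |a||b|$.

\begin{prop}\label{valued}
Let $L$ be a division ring with an absolute value, and let $\pi \colon R \to L$ be a continuous ring homomorphism. If no neighborhood of $0$ has totally bounded image, then there is no maximum Polish $R$-module.
\end{prop}
\begin{proof}
We can assume that $L$ is generated as a division ring by $\pi(R)$, so that it is separable. We apply Proposition~\ref{twist} with $|r| = |\pi(r)|$, $E = L$, $e = 1$ and $n = k$. Let $Y = L^k$ with the $\ell^1$-norm, and let $(x_i)_i$ be its standard basis. Given $U$, there are $\delta > 0$ and an infinite $2\delta$-separated subset $A$ of $\pi(U)$ contained in the unit ball.

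Every proper left subspace of $L^k$ lies in the kernel of a map $u \mapsto \sum_i u_i c_i$ with $\max_i |c_i| = 1$. So if $A' \subseteq A$ is finite, then at most $|A'|^{k-1}$ points of $(A')^k$ are at distance less than $\delta$ from that subspace. Hence we can inductively choose $y_j \in A^k$ at distance at least $\delta$ from the span of any $k - 1$ or fewer earlier terms.

Let $y = \sum_{t \le N} \lambda_t y_{j_t}$, with $N \le k$, $\lambda_t \in L$ and $j_1 < \dots < j_N$. Then
\[
 \delta |\lambda_N| \le \|y\| \qquad\text{and}\qquad \|y - \lambda_N y_{j_N}\| \le (1 + k/\delta) \|y\|.
\]
By induction on $N$, we get $\sum_t |\lambda_t| \le C\|y\|$, where $C$ depends only on $k$ and $\delta$. After collecting terms with equal indices, this gives \eqref{indep}.
\end{proof}

A Polish ring with a totally bounded neighborhood of $0$ is locally compact. So Theorem~\ref{rings} for division rings follows by taking $\pi$ to be the identity. We do not know if the absolute value is needed:

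\begin{prob}\label{probRing}
Is every Polish division ring with a maximum Polish vector space locally compact?
\end{prob}

\subsection{Noetherian rings}
We now treat the remaining case of Theorem~\ref{rings}.

\begin{proof}[Proof of Theorem~\ref{rings} for Noetherian rings]
Suppose that $R$ is not locally compact. Then $I^n/I^{n+1}$ is infinite for infinitely many $n$. By Nakayama's lemma, the support of this module is the set of primes $\p \supseteq I$ with $I^n R_\p \neq 0$. These closed sets decrease with $n$, so they stabilize. An infinite finitely generated module has a prime $\p$ in its support with $R/\p$ infinite, as one sees from a prime filtration. Thus there is a prime $\p \supseteq I$ such that $R/\p$ is infinite and $IR_\p$ is not nilpotent.

Choose a prime $\q \subseteq \p$ and some $x \in I \setminus \q$. The Noetherian local domain $(R/\q)_\p$ is not a field, so it is dominated by a discrete valuation ring of its fraction field $L$ \cite[Tag 00PH]{Stacks}. The resulting map $\pi \colon R \to L$ satisfies $|\pi(a)| \le 1$, with strict inequality iff $a \in \p$. In particular, it is continuous. As $a$ ranges over representatives of $R/\p$, the points $\pi(x^n a) \in \pi(I^n)$ are at mutual distance $|\pi(x)|^n > 0$. So Proposition~\ref{valued} applies.
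\end{proof}

\subsection{\texorpdfstring{$C^*$}{C*}-algebras}
We refer to \cite{Dix77} for the standard facts used below. Since $R$ contains the scalars, every bounded subset of $R$ acts equicontinuously on every Polish $R$-module.

\begin{proof}[Proof of Theorem~\ref{cstar}]
First suppose that $R$ has an irreducible representation $\pi$ on an infinite-dimensional Hilbert space $E$, and fix a unit vector $e \in E$. The infinite-dimensional $C^*$-algebra $\pi(R)$ has a self-adjoint element with infinite spectrum. By functional calculus, there are pairwise orthogonal positive contractions $c_j \in \pi(R)$ and unit vectors $\eta_j$ with $c_j \eta_j = \eta_j$. By Kadison's transitivity theorem, there is a bounded sequence $v_j \in \pi(R)$ with $v_j \eta_j = e$. Lift $(v_j c_j)_j$ to a bounded sequence $(u_j)_j$ in $R$. Then $u_j \eta_j = e$, and $u_j \eta_{j'} = 0$ for $j \neq j'$.

Given $U$, choose $\ve > 0$ with $\ve u_j \in U$ for all $j$. Let $n = 1$, $Y = R$, $x_1 = 1$ and $y_j = \ve u_j$. Applying $\sum_t b_t y_{j_t}$ to $\eta_j$ gives $\ve \sum_{j_t = j} b_t e$, so \eqref{indep} holds with $C = k/\ve$. By Proposition~\ref{twist}, there is no maximum.

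Next suppose that there are uncountably many inequivalent finite-dimensional irreducible representations $\pi$, and that all of them inject into a Polish module $M$. Pick a nonzero $m_\pi$ in the image of each. By separability, there are $\pi$ and $\pi_n \neq \pi$ with $m_{\pi_n} \to m_\pi$. The kernels of $\pi$ and $\pi_n$ are distinct maximal ideals, so there is $a_n \in R$ with $\|a_n\| \le 2$, $\pi(a_n) = 1$ and $\pi_n(a_n) = 0$. Then $m_\pi = a_n(m_\pi - m_{\pi_n}) \to 0$, which is a contradiction.

Finally, suppose that the condition in the theorem holds, so that there are countably many primitive ideals $J$, all of finite codimension. By Theorem~\ref{lc}, there is a universal Polish $R/J$-module $N_J$. We claim that $\prod_J N_J$ is a maximum. Given a Polish module $M$, let $M_J$ be the closed submodule generated by $JM$. Then $M/M_J$ embeds into $N_J$, so it suffices to show that $\bigcap_J M_J = 0$.

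Let $m \neq 0$, and consider the proper closed ideal $I = \{a : aRm = 0\}$. The primitive ideal space of $R/I$ is a countable Baire space whose points are closed, so it has an isolated point $J/I$. Let $J'$ be the intersection of the other primitive ideals containing $I$. Then $J' \not\subseteq J$ and $J \cap J' = I$. So there is $a \in J'$ with $am \neq 0$, and we have $Jam = 0$. By equicontinuity, a bounded approximate unit of $J$ converges pointwise to the identity on $M_J$. Thus $am \notin M_J$, and hence $m \notin M_J$.
\end{proof}

In particular, for a nonempty compact $K \subseteq [0,1]$, the ring $C(K)$ has a maximum Polish module iff $K$ is countable. By a theorem of Hurewicz \cite[27.5]{Kec95}, this is not an analytic condition on $K$. So a criterion valid for all Polish rings cannot be Borel.

\subsection{Fr\'echet spaces}
Here $R = \R$. We give $\R[G]^n$ the sum of the Arens--Eells seminorms, and denote its standard generators by $x_1, \dots, x_n$. For $0 < \delta \le 1$ and a finite $A \subseteq G$, the function $g \mapsto \max(0, 1 - d(g, A)/\delta)$ extends to a linear functional $\phi_{A,\delta}$ on $\R[G]$ of norm at most $1/\delta$.

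\begin{lem}\label{convex}
Suppose that $G$ is not locally compact. For every neighborhood $U$ of $1$ and every $k \ge 1$, there are $n$, vectors $y_j$ in the convex hull of $\bigcup_{i \le n} Ux_i$, and uniformly bounded functionals $\phi_j$ on $\R[G]^n$, such that $\phi_j(y_j) = 1$, and $|\phi_j(g y_{j'})| \le 1/k$ for all $j \neq j'$ and $g \in G$.
\end{lem}
\begin{proof}
If $G$ is not locally Roelcke precompact, apply Lemma~\ref{tuples} with $V = U$ and $n = k$. Let $y_j = \frac1k \sum_i g_{j,i} x_i$, and let $\phi_j$ be $\phi_{\{g_{j,i}\}, \delta}$ on the $i$-th coordinate.

Otherwise, let $n = 1$, and let $W$ be a symmetric Roelcke precompact neighborhood with $W^2 \subseteq U$. Since $G$ is not locally compact, $W$ contains a $10\ve$-separated sequence $(a_p)_{p \in \N}$, for some $\ve \le 1$ with $B(\ve) \subseteq W$. The set $W^2$ is Roelcke precompact, so by Ramsey's theorem, we can assume that there is $c \in G$ with $a_p^{-1} a_q \in B(\ve)\, c\, B(\ve)$ for all $p < q$. Thus there are $h_{pq} \in U$ with
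\[
 d(h_{pq}, a_p) < \ve \qquad\text{and}\qquad d(h_{pq}c, a_q) < \ve.
\]
Choose $\delta \le \ve$ with $c^{-1}B(\delta)c \subseteq B(\ve)$. For $g \in G$, the relation $d(g a_p, a_{p'}) < 3\ve$ is the graph of a partial injection $\sigma_g$ of $\N$. If $d(g h_{pq}, h_{p'q'}) < \delta$, then $\sigma_g(p) = p'$ and $\sigma_g(q) = q'$.

By \cite{ES63}, there are finite $2k$-regular graphs $\Gamma_j$ with vertices in $\N$ such that the girth of each exceeds the number of vertices of all earlier ones. Let $y_j$ be the average of $h_{pq}$ over the edges $pq$ of $\Gamma_j$. Let $\phi_j = \phi_{A,\delta}$, where $A$ is the set of these $h_{pq}$. Then $\phi_j(y_j) = 1$, and $|\phi_j(g y_{j'})|$ is at most the proportion of edges of $\Gamma_{j'}$ which $\sigma_g$ sends to edges of $\Gamma_j$. For $j \neq j'$, these edges form a forest, so this proportion is at most $1/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frechet}]
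Every separable Fr\'echet space embeds into $N = C[0,1]^\N$. If $G$ is locally compact, let it act on $C(G,N)$ by right translation. Given a representation $X$ and a linear embedding $\iota \colon X \to N$, the map $x \mapsto (g \mapsto \iota(gx))$ is an equivariant embedding of $X$ into $C(G,N)$.

Suppose that $G$ is not locally compact. Fix a decreasing basis $(U_k)_k$ at $1$, and apply Lemma~\ref{convex} to $U_k$ and $k$, obtaining $n_k$, $x_{k,i}$, $y_{k,j}$ and $\phi_{k,j}$. For nonempty $\alpha \subseteq \N$, give $\R[G]^{n_k}$ the invariant seminorm $\sup_{j \in \alpha,\, g \in G} |\phi_{k,j}(gy)|$, and let $X_\alpha$ be the completed $\ell^1$-sum of these spaces. This is a continuous isometric representation on a separable Banach space. In it, $\|y_{k,j}\| \ge 1$ for $j \in \alpha$, and $\|y_{k,j}\| \le 1/k$ for $j \notin \alpha$.

Suppose that there are equivariant linear topological embeddings $f_\alpha \colon X_\alpha \to M$ into a single separable Fr\'echet representation. Then there are a continuous seminorm $q$ on $M$ and a constant $C$ such that uncountably many $\alpha$ satisfy $\|x\| \le q(f_\alpha x) \le C\|x\|$ for all $x$. By joint continuity, there are $k > 2C$ and a continuous seminorm $q'$ with $q(gm) \le q'(m)$ for all $g \in U_k$ and $m \in M$. By separability, two of these sets $\alpha \neq \beta$ satisfy $q'(f_\alpha x_{k,i} - f_\beta x_{k,i}) < 1/2$ for all $i \le n_k$. We can assume that there is some $j \in \alpha \setminus \beta$. Then
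\[
 1 \le q(f_\alpha y_{k,j}) \le q(f_\beta y_{k,j}) + \tfrac12 \le \tfrac Ck + \tfrac12 < 1,
\]
which is a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{proofs}
Taking $G$ trivial in the following theorem gives Theorem~\ref{lc}.

\begin{thm}\label{positive}
Let $R$ be locally compact and let $G$ be locally Roelcke precompact. Then some locally equicontinuous Polish $R[G]$-module contains all the others as closed submodules.
\end{thm}
\begin{proof}
By Proposition~\ref{coinduce}, we can assume that $R = \Z$. Let $w$ be given by Lemma~\ref{weight}, and fix a countable dense subgroup $\Gamma \le G$.

Let $M$ be a locally equicontinuous Polish module, with a compatible norm $\|\cdot\|_0 \le 1$. Every Roelcke precompact set acts equicontinuously on $M$, since it is contained in some $VFV$ with $V$ equicontinuous and $F$ finite. It follows that $\|m\| = \sup_g \|gm\|_0/w(g)$ is again a compatible norm. It satisfies
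\begin{equation}\label{adm}
 \|m\| \le 1 \qquad\text{and}\qquad \|gm\| \le w(g)\|m\|.
\end{equation}

Let $\mathcal F$ be the free $\Z[\Gamma]$-module on $x_1, x_2, \dots$, with the norm
\[
 \Big| \sum_{\gamma, i} c_{\gamma,i}\, \gamma x_i \Big| = \sum_{\gamma, i} |c_{\gamma,i}|\, i\, w(\gamma).
\]
Given a Polish module $M$ with a norm satisfying \eqref{adm}, and a dense sequence $(m_i)_i$ in $M$, we can pull the norm back to $\mathcal F$ along $x_i \mapsto m_i$. Let $\mathcal P$ be the set of all seminorms obtained in this way, with the metric
\[
 D(p, q) = \sup_{z \neq 0} \frac{|p(z) - q(z)|}{|z|}.
\]

We claim that $\mathcal P$ is separable. Fix an integer $L \ge 1$, and a countable basis of neighborhoods $V$ of $1$ on which $w \le 1 + 1/L$. Let $\mathcal P_V$ be the set of seminorms which come from some $M$ and $(m_i)_i$ with $\|vm_i - m_i\| \le L^{-3}$ for all $v \in V$ and $i \le L$. These countably many sets cover $\mathcal P$. So it suffices to cover each $\mathcal P_V$ by finitely many sets of diameter at most $7/L$.

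Every $z$ with $|z| \le L$ can be written as $\sum_{t \le L} c_t g_t x_{i_t}$, with $c_t \in \{0, \pm 1\}$, $i_t \le L$ and $w(g_t) \le L$. Fix such an expression for each $z$. Sort these $z$ into finitely many classes, according to $(c_t, i_t)_t$ and the cell of $(g_t)_t$ given by Lemma~\ref{weight}(1). If $z' = \sum_t c_t h_t x_{i_t}$ is in the same class as $z$, then $g_t = v h_t v_t$ with $v, v_t \in V$. So for $p \in \mathcal P_V$,
\[
 p(z) \le w(v) \Big( p(z') + \sum_t w(h_t) \|v_t m_{i_t} - m_{i_t}\| \Big) \le \Big(1 + \frac1L\Big)\Big(p(z') + \frac1L\Big) \le p(z') + \frac3L.
\]
Thus if $p, q \in \mathcal P_V$ agree to within $1/L$ on one representative of each class, then they agree to within $7/L$ whenever $|z| \le L$. Since $p, q \le 1$, and $|z| \ge 1$ for $z \neq 0$, this gives $D(p,q) \le 7/L$. The claim follows.

Fix a countable dense set $\mathcal Q \subseteq \mathcal P$. Let $T$ be the forest of nonempty finite sequences from $\mathcal Q$, where each sequence is joined to its one-step extensions. Let $q_s$ be the last term of $s \in T$. Let $E$ be the direct sum of copies of $\mathcal F$ indexed by $T$, and write $z^s$ for the copy of $z$ at $s$. Let $\|y\|$ be the infimum of
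\[
 \sum_s q_s(u_s) + \sum_{st} D(q_s, q_t)\, |v_{st}|
 \quad\text{over all finite expressions}\quad
 y = \sum_s u_s^s + \sum_{st} (v_{st}^t - v_{st}^s),
\]
where $st$ ranges over the edges of $T$. This is a seminorm with $\|\gamma y\| \le w(\gamma)\|y\|$ for $\gamma \in \Gamma$.

We claim that $\|z^s\| = q_s(z)$. Consider an expression for $z^s$, supported on a finite subforest containing $s$. If the subforest is not $\{s\}$, then it has a vertex $t \neq s$ of degree at most $1$. If the degree is $0$, then $u_t = 0$, and we delete $t$. Otherwise, let $t'$ be the neighbor of $t$. The $t$-coordinate of $z^s$ vanishes, so the term on this edge is $u_t^{t'} - u_t^t$. We delete this term and $u_t^t$, and add $u_t$ to $u_{t'}$. This does not increase the cost, since
\[
 q_{t'}(u_t) \le q_t(u_t) + D(q_t, q_{t'})\,|u_t|.
\]
Eventually only $s$ remains, and the cost is $q_s(z)$. This proves the claim.

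Let $\hat E$ be the Hausdorff completion of the countable group $E$. Let $N$ be the set of $y \in \hat E$ such that $\gamma y \to y$ as $\gamma \to 1$ in $\Gamma$. Since $w$ is locally bounded, $N$ is a closed $\Gamma$-invariant subgroup. For $y \in N$, we have $\|\gamma y - \gamma' y\| \le w(\gamma) \|y - \gamma^{-1}\gamma' y\|$, so the map $\gamma \mapsto \gamma y$ extends continuously to $G$. This defines an action of $G$ on $N$ with continuous orbit maps and $\|gy\| \le w(g)\|y\|$. Thus $N$ is a locally equicontinuous Polish module.

Finally, let $M$ be any locally equicontinuous Polish module, and let $p \in \mathcal P$ be a seminorm obtained from it. Choose $q_n \in \mathcal Q$ with $D(q_n, p) \le 2^{-n}$, and let $s_n = (q_0, \dots, q_n)$. For $z \in \mathcal F$, we have $\|z^{s_n} - z^{s_{n+1}}\| \le D(q_n, q_{n+1})|z|$. So $z^{s_n}$ converges in $\hat E$, to a point of norm $\lim_n q_n(z) = p(z)$. This induces a $\Gamma$-equivariant isometric embedding of $M$ into $\hat E$. Since $G$ acts continuously on $M$, the image lies in $N$ and the embedding is $G$-equivariant. The image is closed, since $M$ is complete.
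\end{proof}

\begin{proof}[Proof of Theorem~\ref{roelcke}]
The alternatives are clearly exclusive. If $G$ is locally Roelcke precompact, then (1) holds by Theorem~\ref{positive}. Otherwise, we obtain (2) from Proposition~\ref{twist}, where $E = R$ with the trivial action of $G$, $e = 1$, and $n = k^k + 1$. Given $V$, take $\delta$ and $g_{j,i}$ from Lemma~\ref{tuples}. Let $Y = R[G]^n$ with its standard generators $x_i$, and let $y_j = \sum_i g_{j,i} x_i$.

Fix $\alpha$, $j_t$ and $b_t = r_t g_t$ as in \eqref{indep}. For each $i$, let $\sim_i$ be the equivalence relation on $\{1, \dots, k\}$ generated by the pairs $t, t'$ with
\[
 d(g_t g_{j_t, i},\, g_{t'} g_{j_{t'}, i}) < \delta/k.
\]
If $t \sim_i t'$, then this distance is less than $\delta$. By the choice of $n$, there are $i \neq i'$ such that $\sim_i$ and $\sim_{i'}$ coincide. By Lemma~\ref{tuples}, $t \sim_i t'$ then implies $j_t = j_{t'}$. Thus the set $A = \{g_t g_{j_t,i} : \alpha(j_t) = 1\}$ is at distance at least $\delta/k$ from every $g_t g_{j_t,i}$ with $\alpha(j_t) = 0$. Applying Lemma~\ref{cluster} to $A$ and the $i$-th coordinate of $\sum_t b_t y_{j_t}$ gives \eqref{indep} with $C = k/\delta$.
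\end{proof}

For groups such as $S_\infty$, Theorem~\ref{positive} shows that any obstruction must come from modules which are not locally equicontinuous. Any given module determines how close to $1$ we need $n$ group elements to be, in order for their effect on $n$ small vectors to have a small sum. We construct a module for which this is never close enough.

\begin{thm}\label{gauge}
Let $R$ be a nonzero proper normed ring, and let $G$ be strongly non-locally compact. Then there is no maximum Polish $R[G]$-module.
\end{thm}
\begin{proof}
Let $M$ be a Polish module with a compatible norm. For $m \in \N$, let $n_m = 4^m + 1$. Choose neighborhoods $U_m$ of $1 \in G$ and $W_m$ of $0 \in M$ such that every element of $U_m W_m$ has norm less than $2^{-m}/n_m$. Choose balls $T_m = B(\delta_m)$ with $\delta_{m+1} \le \delta_m/2$, such that $U_m \not\subseteq F T_m^2 F$ for every finite $F$.

Let $(\gamma_l)_l$ be a dense sequence in $G$ in which every term occurs infinitely often. Let $F_l$ be the finite set of products of subsequences of $(\gamma_0, \dots, \gamma_{l-1})$, including the empty product. Choose $V_l = B(\rho_l)$ with $\rho_l \le 1$ and $f V_l f^{-1} \subseteq B(\delta_l/2)$ for all $f \in F_l$. Let $A_l = V_l \cup \{\gamma_l\}$. By moving the letters $\gamma_l$ to the right, we see that
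\begin{equation}\label{words}
 A_m A_{m+1} \cdots A_{j-1} V_j \subseteq T_m F_j \qquad (m \le j).
\end{equation}
For $m \le j$, the choice of $T_m$ lets us inductively pick $g_{m,j,i} \in U_m$, for $1 \le i \le n_m$, such that
\begin{equation}\label{apart}
 g_{m,j,i}^{-1}\, g_{m,j,i'} \notin F_j^{-1} T_m^2 F_j \qquad (i < i').
\end{equation}

Let $X_0 = Re \oplus \bigoplus_{m \le j,\, i \le n_m} R[G] x_{m,j,i}$, where $Re$ is a copy of $R$ with the trivial action of $G$. This is a seminormed module under
\[
 \|y\| = |y_e| + \sum_{m,j,i} \rho_j^{-1} \|y_{m,j,i}\|,
\]
where $y_e$ and $y_{m,j,i}$ are the coordinates of $y$. Let $z_{m,j} = e + \sum_i g_{m,j,i} x_{m,j,i}$, and let
\[
 Z_l = \bigcup_{j \ge l} R z_{l,j} + \sum_{m \le l} \sum_{i \le n_m} R x_{m,l,i}.
\]
Let $P_l$ be the set of sums $\sum_s h_s \zeta_s$, indexed by the finite binary strings $s$, where
\[
 h_\varnothing = 1, \qquad h_{s0}, h_{s1} \in h_s A_{l + |s|}, \qquad \zeta_s \in Z_{l + |s|},
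\]
and all but finitely many $\zeta_s$ are zero. Then $Z_l + A_l P_{l+1} + A_l P_{l+1} = P_l$ and $RP_l = P_l$. So the symmetric sets $O_l = P_l + \{y : \|y\| < 2^{-l}\}$ satisfy
\[
 A_l O_{l+1} + A_l O_{l+1} \subseteq O_l.
\]
Since $1 \in A_l$, they form a basis at $0$ for a group topology.

We check conditions (i)--(iii) of Section 2. The topology is coarser than that of $\|\cdot\|$, which gives separability and (iii). For (ii), we have $V_l O_{l+1} \subseteq O_l$, and $rO_l \subseteq O_l$ whenever $|r| < 1$. Each $r \in R$ acts continuously, since $rP_l \subseteq P_l$. Given $g \in G$ and $l$, write $g = v\gamma_{l'}$ with $v \in V_l$ and $l' > l$. Then $gO_{l'+1} \subseteq vO_{l'} \subseteq O_l$, so $g$ acts continuously. Thus the Hausdorff completion $X$ of $X_0$ is a Polish module.

We claim that $e \notin O_0$, so that $e \neq 0$ in $X$. Suppose that $e = y + \sum_s h_s \zeta_s$, where the sum is as in the definition of $P_0$. Let $H_m = \{h_s : |s| = m\}$. Then $|H_m| \le 2^m$, and $H_j \subseteq H_m A_m \cdots A_{j-1}$ for $m \le j$. We can write
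\[
 e = y + \sum_{m,j} \lambda_{m,j} z_{m,j} + \sum_{m,j,i} \mu_{m,j,i} x_{m,j,i},
\]
where $\lambda_{m,j} \in R[G]$ is supported on $H_m$, and $\mu_{m,j,i} \in R[G]$ is supported on $H_j$.

Fix $m \le j$. There is an $i$ such that $H_m g_{m,j,i}$ is disjoint from $H_j V_j$. Otherwise, by \eqref{words}, for each $i$ there would be $a, h \in H_m$ with $g_{m,j,i} \in a^{-1} h T_m F_j$. Since $n_m > 4^m$, two values of $i$ would share the same pair $(a,h)$, contradicting \eqref{apart}. For such an $i$, the set $H_m g_{m,j,i}$ is at distance at least $\rho_j$ from $H_j$. Since $y_{m,j,i} = -\lambda_{m,j} g_{m,j,i} - \mu_{m,j,i}$, Lemma~\ref{cluster} gives
\[
 |\lambda_{m,j}(G)| \le \rho_j^{-1} \|y_{m,j,i}\|.
\]
Comparing coefficients of $e$, we have $1 = y_e + \sum_{m,j} \lambda_{m,j}(G)$. Thus $\|y\| \ge |1| \ge 1$, which proves the claim.

Now let $f \colon X \to M$ be any continuous linear map, and fix $m$. Since $x_{m,j,i} \in O_j$, for all large $j$ we have $f(x_{m,j,i}) \in W_m$ for every $i$. Since $z_{m,j} \in O_m$, we get
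\[
 \|f(e)\| = \Big\| f(z_{m,j}) - \sum_i g_{m,j,i} f(x_{m,j,i}) \Big\| \le \sup_{x \in O_m} \|f(x)\| + 2^{-m}.
\]
Letting $m \to \infty$ gives $f(e) = 0$. Thus $X \not\sqsubseteq M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
If $G$ is locally compact, then every Polish module is locally equicontinuous, so there is a universal one by Theorem~\ref{positive}. Conversely, suppose that there is a maximum. By Theorem~\ref{roelcke}, $G$ is locally Roelcke precompact. By Proposition~\ref{open} and Theorem~\ref{gauge}, no open subgroup of $G$ is strongly non-locally compact. So $G$ is locally compact by Lemma~\ref{both}.
\end{proof}

Malicki \cite{Mal08} showed that $U(\ell^2)$ and the isometry group of the Urysohn space are strongly non-locally compact. So, like $S_\infty$, each of them has a universal locally equicontinuous Polish module, but no maximum Polish module. The hypothesis on $G$ in Theorem~\ref{groups} was used only in Lemma~\ref{both}, which leaves the following:

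\begin{prob}\label{probGroup}
Is there a locally Roelcke precompact Polish group which is not locally compact, and which has no strongly non-locally compact open subgroup?
\end{prob}

If there is none, then Theorem~\ref{groups} holds for every Polish group.

\end{document}
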